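\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\inte}{int}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Positive scalar curvature with circle symmetry:\\ a short proof of Hanke's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanke constructed invariant metrics of positive scalar curvature on closed fixed point free $S^1$-manifolds of dimension at least $6$ which satisfy condition $\C$ and whose principal orbits form a simply connected non-spin manifold. We give a short proof of this theorem. An induction over the isotropy groups reduces it to the nonequivariant theorem of Gromov and Lawson, and each step is a fibre sum with a bundle of lens spaces. No equivariant bordism groups and no curvature estimates in codimension $2$ are needed.
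\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

Positive scalar curvature survives surgeries of codimension at least three \cite{GL,SY}. This fact lies behind most existence results for such metrics, among them the following.

\medskip
\noindent{\bf Theorem.} (Gromov--Lawson \cite{GL}) {\it Every closed simply connected non-spin manifold of dimension at least $5$ has a metric of positive scalar curvature.}
\medskip

From now on we abbreviate positive scalar curvature to \emph{psc}. If a compact Lie group acts effectively on a closed connected manifold, one can ask for an invariant psc metric. The construction of Lawson and Yau \cite{LY} provides one whenever the identity component of the group is non-abelian. For free circle actions, B\'erard Bergery \cite{BB} showed that one exists if and only if the orbit space has a psc metric. Circle actions with finite isotropy groups were treated by Hanke \cite{Ha}. The purpose of this paper is to give a simpler proof of his main result, which is Theorem B below.

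Our tool is a gluing principle in codimension two. We write $M_{max}$ for the union of the principal orbits of an $S^1$-manifold $M$.

\medskip
\noindent{\bf Theorem A.} {\it Let $Y$ be a closed connected effective $S^1$-manifold and let $A$ be the disc bundle of a Euclidean $S^1$-vector bundle of rank $2$ over $Y$. Let $N_1$ and $N_2$ be compact $S^1$-manifolds with boundary $\partial A$, and put $M=N_1\cup_{\partial A}N_2$. Suppose that
\begin{itemize}
\item[i.)] $N_1\cup_{\partial A}A$ and $N_2\cup_{\partial A}A$ have invariant psc metrics,
\item[ii.)] $\dim M\geq 6$, and $M_{max}$ is simply connected and not spin.
\end{itemize}
Then $M$ has an invariant psc metric.}
\medskip

An $S^1$-manifold $M$ satisfies \emph{condition $\C$} if the normal bundles of the fixed sets $M^H$, for all closed $H\subset S^1$, carry invariant complex structures which are compatible with inclusions of subgroups.

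\medskip
\noindent{\bf Theorem B.} (Hanke \cite[Theorem B]{Ha}) {\it Let $S^1$ act on the closed manifold $M$ without fixed points and with cohomogeneity at least $5$. Suppose that condition $\C$ holds, or that all isotropy groups have odd order. If $M_{max}$ is simply connected and not spin, then $M$ has an invariant psc metric.}
\medskip

The proof in \cite{Ha} starts from Ossa's theorem \cite{Os} that $M$ bounds equivariantly. It applies a general bordism principle, which rests on Mayer's special Morse functions \cite{Ma} and on handle cancellation in several strata. The bordism may contain singular strata of codimension $2$ which this principle cannot handle. They are dealt with by a new kind of surgery, which needs a long curvature analysis and metrics with extra local symmetries. Wiemeler \cite{W2} extended these methods to actions with fixed points and without condition $\C$, where they give metrics on connected sums of $2^k$ copies of $M$. We know of no earlier proof of Theorem B by a different route.

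Our argument is as follows. Let $N$ be a tubular neighbourhood of a stratum whose isotropy group has the largest order. We replace $N$ by a $2$-disc bundle $A$ with smaller isotropy groups. The new manifold has an invariant psc metric by induction. So does $N\cup A$, because it is a bundle of lens spaces. Theorem A then gives a metric on $M$. The essential point is that $A$ can be chosen with an \emph{effective} action on its base, and this comes down to solving a congruence.

Several ingredients have a history. Induction over isotropy groups is standard in $S^1$-bordism theory \cite{Os,HT,KY}, where linear sphere bundles play the role of our lens space bundles; see \cite[Section 2]{W2}. The passage from $N$ to $A$ is a smooth version of Lerman's cut \cite{Le}. Two devices in the proof of Theorem A were used by Wiemeler for other purposes \cite[Theorems 2.4 and 3.3]{W1}: a $2$-disc factor raises the codimension of handles by two, and a surgery on a circle can be reversed by a surgery on a $2$-sphere. A cancelling pair of this kind also occurs in \cite{Ha}. What is new here is the choice of $A$, and the resulting direct induction.

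Apart from textbook material, such as invariant tubular neighbourhoods \cite{Br}, we quote only the Gromov--Lawson theorem above, O'Neill's formula and Wasserman's equivariant Morse theory. Nothing from \cite{Ha} is assumed, and its general bordism principle is neither used nor reproved. The equivariant surgery theorem is known, but we include a short proof in Section \ref{s:surgery}. Section \ref{s:gluing} proves Theorem A, Section \ref{s:reduction} constructs $A$, and Section \ref{s:main} carries out the induction.

\section{Equivariant surgery theorem}\label{s:surgery}

Consider a fibre bundle over a compact Riemannian manifold $B$ whose structure group is compact and acts isometrically on the closed fibre $L$. A connection determines a \emph{connection metric} on the total space, that is, a Riemannian submersion with totally geodesic fibres. If lengths in the fibres are scaled by $\epsilon$, then O'Neill's formula \cite[9.59, 9.70]{Be} gives
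\begin{equation}\label{e:oneill}
\scal=\epsilon^{-2}\scal_L+\scal_B+O(\epsilon^2).
\end{equation}

\begin{defn}
Let $G$ be a compact Lie group, $K$ a closed subgroup, and $U$, $V$ orthogonal $K$-representations. An \emph{equivariant surgery} of \emph{codimension} $\dim V$ removes from a $G$-manifold an invariant domain $G\times_K(S(U)\times D(V))$ and inserts $G\times_K(D(U)\times S(V))$.
\end{defn}

The next theorem is due to B\'erard Bergery \cite{BB}; see also \cite[Section 2]{Ha}. The proof is the bending argument of \cite{GL} with an explicit profile, which solves a differential equation of the type used in \cite{EF}.

\begin{thm}\label{t:surgery}
If a closed $G$-manifold has an invariant psc metric $g$, then so does the result of an equivariant surgery of codimension $k+1\geq 3$.
\end{thm}

\begin{proof}
Let $E$ be the vector bundle $G\times_K(D(U)\times V)$ over $W=G\times_KD(U)$, and let $S=\partial W$. Choose an invariant metric on $W$ extending $g|_S$ and an invariant metric connection on $E$, both of product form near $S$. By \eqref{e:oneill}, the $\epsilon$-sphere bundle $S_\epsilon(E)$ has positive scalar curvature for small $\epsilon$. This settles the case $S=\emptyset$.

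Otherwise, by the uniqueness of invariant tubular neighbourhoods, we may assume that $E|_S$ is embedded near its zero section by the normal exponential map. Then $g=dr^2+g_r$, where $r$ is the distance from $S$. The connection metric $h=dr^2+h_r$ on $E|_S$, with flat fibres, agrees with $g$ at the points of $S$. Fix a cutoff function $\chi$ which is $0$ on $[0,2]$ and $1$ on $[3,\infty)$, and put
\[
\bar g=h+\chi(r/\epsilon)(g-h)=dr^2+\bar g_r .
\]
In bundle coordinates $(x,v)$ with $r=|v|$ we have $\bar g=g|_S+|dv|^2+O(r)$, $\partial\bar g=O(1)$ and $\partial^2\bar g=O(1/r)$. Here and below the constants do not depend on $\epsilon$. So $\bar g$ has curvature $O(1/r)$, and $\Hess(r^2/2)=|dv|^2+O(r)$. The level sets of $r$ therefore have $k$ principal curvatures $1/r+O(1)$, and the others are $O(1)$. If $\mu$ denotes the sum of the principal curvatures, the Gauss equation gives
\[
\mu=\frac kr+O(1),\qquad \scal(\bar g_r)=\frac{k(k-1)}{r^2}+O(1/r).
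\]

Now let $r$ be a function of $t$. Apply the formula $\scal(\bar g)=\scal(\bar g_r)-2\partial_r\mu-\mu^2-|\mathrm{II}|^2$ to $\bar g$, and its analogue to $\gamma=dt^2+\bar g_{r(t)}$, whose slices have second fundamental form $\dot r\,\mathrm{II}$. This yields
\begin{equation}\label{e:neck}
\scal(\gamma)=\dot r^2\scal(\bar g)+(1-\dot r^2)\scal(\bar g_r)-2\ddot r\mu .
\end{equation}
Let $\beta$ be a cutoff function which is $1$ on $[0,\delta]$ and $0$ on $[2\delta,\infty)$, where $\delta>3\epsilon$. For $t\geq0$ let $r(t)$ be the strictly increasing solution of
\[
\dot r^2=1-\beta(r)\sqrt{\epsilon/r},\qquad r(0)=\epsilon .
\]
For $r\leq\delta$ we have $\ddot r=\frac1{4r}\sqrt{\epsilon/r}$, and \eqref{e:neck} becomes
\[
\scal(\gamma)=\dot r^2\scal(\bar g)+\sqrt{\epsilon/r}\,\Big(\frac{k(k-3/2)}{r^2}+O(1/r)\Big).
\]
The first term is positive for $r\geq3\epsilon$, and for $r\leq 3\epsilon$ it can be absorbed in the error term. Since $k\geq2$, we can fix $\delta$, independently of $\epsilon$, so that $\scal(\gamma)>0$ for $r\leq\delta$. On $\{r\geq\delta\}$ the metric $\gamma=\dot r^{-2}dr^2+g_r$ converges smoothly to $g$ as $\epsilon\to0$, and it equals $g$ for $r\geq2\delta$. Hence $\gamma$ is psc for small $\epsilon$.

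For $t\leq0$ put $r(t)=\epsilon$. There $\gamma=dt^2+h_\epsilon$ is the metric on a collar of $S_\epsilon(E)$, which we glue in. The function $r$ is $C^1$, and $\ddot r$ jumps from $0$ to $1/(4\epsilon)$ at $t=0$. Mollify $r$ in a short interval around $0$, so that $r$ and $\dot r$ change arbitrarily little and $\ddot r$ exceeds $1/(4\epsilon)$ arbitrarily little. Since $\mu>0$, the right hand side of \eqref{e:neck} stays positive. All metrics in this construction are $G$-invariant.
\end{proof}

\section{Equivariant gluing theorem}\label{s:gluing}

An invariant function is a \emph{$G$-Morse function} if its Hessian is nondegenerate on the normal space of each critical orbit. We use the following results of Wasserman \cite[Section 4]{Wa}.
\begin{itemize}
\item[(W1)] On a closed $G$-manifold, the $G$-Morse functions are $C^\infty$-dense in the invariant functions.
\item[(W2)] A critical orbit of a $G$-Morse function $f$ has a neighbourhood modelled on $G\times_K(U\times V)$ in which $f=c-|u|^2+|v|^2$. Its \emph{index} is $\dim U$.
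\item[(W3)] On a compact bordism, passing a critical value upwards changes the level set by surgeries on disjoint domains $G\times_K(S(U)\times D(V))$, one for each critical orbit on that level.
\end{itemize}
By (W3) for $-f$, passing a critical orbit downwards is a surgery whose codimension is the index.

Recall that the principal orbits of a connected effective $S^1$-manifold are the free ones, and that their union is open and dense.

\begin{lem}\label{l:morse}
A closed connected effective $S^1$-manifold $Y$ has an $S^1$-Morse function $\phi\geq1$ whose critical orbits of index $0$ are free and have value $1$, and whose other critical orbits have values greater than $2$.
\end{lem}

\begin{proof}
Fix an invariant metric and let $\Sigma=Y\setminus Y_{max}$. Choose an invariant function of integral zero which is negative on $\Sigma$. It is of the form $\Delta\phi=\operatorname{tr}\Hess\phi$, and by averaging we may take $\phi$ invariant. By (W1) we can perturb $\phi$ to an $S^1$-Morse function which still has $\Delta\phi<0$ on $\Sigma$. Then no local minimum lies in $\Sigma$.

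Add a constant so that $\phi>2$. Near each local minimum we have $\phi=c+|v|^2$ for $|v|^2\leq\eta$, say. Replace this by $\lambda(|v|^2)$, where $\lambda'>0$, $\lambda(0)=1$ and $\lambda(s)=c+s$ for $s$ near $\eta$.
\end{proof}

\begin{lem}\label{l:undo}
Let $M$ be an effective $S^1$-manifold of dimension $n\geq6$ such that $M_{max}$ is simply connected and not spin. Let $Q$ be obtained from $M$ by equivariant surgeries on finitely many disjoint copies of $S^1\times(S^1\times D^{n-2})$, with the group acting on the first factor. Then $M$ is obtained from $Q$ by equivariant surgeries of codimension $n-3$.
\end{lem}

\begin{proof}
Let $\pi:M_{max}\to X$ be the orbit map, so that $TM_{max}\cong\pi^*TX\oplus\R$. Each surgery is given by an embedding $e:S^1\times D^{n-2}\to X$ and a section of $\pi$ over its image. Over the core circle, this section extends to a map $f:D^2\to M_{max}$.

Comparing the trivialization of $(\pi f)^*TX$ with the one that $e$ defines along the circle gives an element of $\pi_1\SO(n-1)=\Z/2$. Adding a $2$-sphere $\alpha$ to $f$ changes this element by $\langle w_2(M_{max}),\alpha\rangle$. By the Hurewicz theorem there is an $\alpha$ for which this is nonzero, so we can give the element either value. As $\dim X\geq5$, general position and homotopy lifting allow us to assume that the discs $\pi f$ are embedded and pairwise disjoint. Since $\pi_1\SO(n-2)\cong\pi_1\SO(n-1)$, for one of the two values the normal framing of the circle is homotopic to the one formed by the outer normal of the disc and a normal framing of the disc.

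Choose this value, and thicken the disc to a ball $\Omega\subset X$. After an isotopy of $e$, we can identify $\Omega$ with
\[
S^{n-1}=(S^1\times D^{n-2})\cup(D^2\times S^{n-3})
\]
minus a small ball in the second piece, in such a way that $e$ is the inclusion of the first piece. The given section extends over $\Omega$, because it extends over the disc. Hence the surgery replaces $S^1\times\Omega$ by $S^1\times\big(\Omega\,\#\,(S^2\times S^{n-3})\big)$. Surgery on $S^1\times(S^2\times D^{n-3})$ restores $S^1\times\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $\phi$ from Lemma \ref{l:morse}. Write points of $A$ as $(y,w)$, with $y\in Y$ and $w$ in the unit disc over $y$. On $A\times\R$ consider the invariant function
\[
\Psi(y,w,t)=\phi(y)\,(1-|w|^2)+t^2 .
\]
Its critical orbits lie in $\{w=0,\,t=0\}=Y$ and are those of $\phi$. They are nondegenerate and have the same values as for $\phi$, and their indices are larger by $2$.

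Choose $c>\max\{2,\max\phi\}$ and put $I=[\frac12,c]$. The compact manifold $\Psi^{-1}(I)$ meets $\partial A\times\R$ in two copies of $\partial A\times I$, one for each sign of $t$, with $\Psi$ as the second coordinate. Glue $N_1\times I$ to one copy and $N_2\times I$ to the other, using invariant collars tangent to the levels, and extend $\Psi$ by the projection to $I$. We obtain a compact bordism with an $S^1$-Morse function which has no further critical orbits. Denote its levels by $Q_s$.

In $A\times\R$, the level $\Psi=c$ consists of two disjoint graphs over $A$. The level $\Psi=\frac12$ is given by $|w|^2=1-(\frac12-t^2)/\phi(y)$, and this is at least $\frac12$. So $(y,w/|w|,t)$ identifies it with the cylinder $\partial A\times\{t^2\leq\frac12\}$. Therefore
\[
Q_c\cong(N_1\cup A)\sqcup(N_2\cup A),\qquad Q_{1/2}\cong M .
\]
The critical orbits above level $2$ have index at least $3$. Passing downwards from $Q_c$, Theorem \ref{t:surgery} gives an invariant psc metric on $Q_2$. The critical orbits below level $2$ are free, have index $2$ and all lie on level $1$. Thus $Q_2$ arises from $M$ as in Lemma \ref{l:undo}. By that lemma and Theorem \ref{t:surgery}, the manifold $M$ has an invariant psc metric.
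\end{proof}

\section{Reduction of singularities}\label{s:reduction}

Only a small part of condition $\C$ will be needed.

\begin{defn}
For $j\geq1$ let $\zeta_j=e^{2\pi i/2^j}$. Over the fixed set of $\zeta_j$ in an $S^1$-manifold $M$, let $E_j(M)\subset TM$ be the $(-1)$-eigenbundle of $\zeta_j$. We say that $M$ satisfies \emph{condition $\C_2$} if each $E_j(M)$ admits an invariant complex structure $J_j$.
\end{defn}

Condition $\C$ implies $\C_2$, because it makes $E_j(M)$ a complex subbundle of the normal bundle of the fixed set of $\zeta_j$. If all isotropy groups have odd order, then $\C_2$ is vacuous.

\begin{prop}\label{p:cut}
Let $M$ be a closed connected effective $S^1$-manifold without fixed points which satisfies $\C_2$. Let $H=\Z/m$ be the isotropy group of largest order, and assume $m\geq2$. Let $F$ be a component of $M^H$. Then there are a closed invariant tubular neighbourhood $N$ of $F$ and a disc bundle $A\to Y$ as in Theorem A, with $\partial A=\partial N$, such that
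\begin{itemize}
\item[i.)] all isotropy groups of $A$ have order less than $m$,
\item[ii.)] $N\cup A$ has an invariant psc metric,
\item[iii.)] $(M\setminus\inte N)\cup A$ satisfies $\C_2$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{A torus action near $F$.} Decompose the normal bundle of $F$ into its real isotypic components under $H$,
\[
\nu=\bigoplus_a\nu_a,\qquad 0<a\leq m/2,
\]
where $e^{2\pi i/m}$ has the eigenvalues $e^{\pm2\pi ia/m}$ on $\nu_a$ and only nonzero summands are listed. For $a<m/2$ give $\nu_a$ the unique complex structure for which $z\in H$ acts as $z^a$. The summand $\nu_{m/2}$, if present, lies in $E_j(M)$ for exactly one $j$, the one with $m/2^j$ odd. We give it the structure $J_j$; again $z\in H$ acts as $z^a$. Choose an invariant Hermitian metric and let $N=D(\nu)$.

Let $d$ be the greatest common divisor of the weights $a$. It is prime to $m$, since the action is effective. Write $\tau$ for the given circle action on $\nu$, and let $\rho(z)$ be multiplication by $z^{a/d}$ on $\nu_a$. These two actions commute, and $\tau(z)\rho(z)^{-d}$ is the identity for $z\in H$. So there is a circle action $\kappa$ on $\nu$ with
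\[
\tau(z)=\kappa(z^m)\rho(z^d).
\]
All points of $F$ have isotropy group $H$, so $\kappa$ is free on $F$. Let the torus $T^2$ act on $\nu$ through $(\kappa,\rho)$. Then the isotropy group of $v=(v_a)\in S(\nu)$ is
\begin{equation}\label{e:iso}
\{1\}\times\Z/e(v),\qquad e(v)=\gcd\{a/d \mid v_a\neq0\}.
\end{equation}
Note that $e(v)<m$, and that $e(v)=1$ if no $v_a$ vanishes.

\medskip
\emph{Construction of $A$ and proof of i.)} By the Chinese remainder theorem there are integers $p>0$ and $q$ with
\[
pd-qm=1,\qquad \gcd(p,m!)=1 .
\]
Put $\sigma(z)=\kappa(z^p)\rho(z^q)$. By the first equation, $T^2$ is the direct product of the circles $\sigma$ and $\tau$. Moreover $p$ is prime to $q\,e(v)$, so \eqref{e:iso} shows that $\sigma$ is free on $S(\nu)$. Let $\sigma$ act on $\C$ by multiplication, let $\tau$ act trivially on $\C$, and define
\[
A=(S(\nu)\times D^2)/\sigma\ \longrightarrow\ Y=S(\nu)/\sigma .
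\]
This is a $\tau$-equivariant disc bundle over a closed connected manifold, and $\partial A=S(\nu)=\partial N$. Since $\tau$ maps isomorphically onto $T^2/\sigma$, its isotropy group at $[v]\in Y$ has order $e(v)$. Hence $Y$ is effective. The isotropy groups of $A$ are contained in those of $Y$, which gives i.).

\medskip
\emph{Proof of ii.)} The action $\sigma$ is free on $S(\nu\oplus\C)\cong(D(\nu)\times S^1)\cup(S(\nu)\times D^2)$, and
\[
N\cup A=S(\nu\oplus\C)/\sigma .
\]
Let $V=\bigoplus_a\C^{k_a}$ be the fibre of $\nu$. The unitary frames of the summands $\nu_a$ form a principal bundle over $B=F/\kappa$ with group $\Gamma=S^1\times\prod_a\U(k_a)$, where $S^1$ acts by $\kappa$. The manifold $N\cup A$ is the associated bundle with fibre
\[
L=\big(S^1\times S(V\oplus\C)\big)/\sigma=S(V\oplus\C)/(\Z/p).
\]
This is a lens space of dimension at least $3$. Its round metric is $\Gamma$-invariant, because the element $z^p$ of the circle factor acts on $L$ as the unitary map $(\rho(z)^{-q},z^{-1})$ does. The action $\tau$ is fibrewise and goes through the centre of $\Gamma$, so it preserves every connection metric. Now ii.) follows from \eqref{e:oneill}.

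\medskip
\emph{Proof of iii.)} Fix $j$. If $\zeta_j\in H$, then $E_j(M)|_F$ is a sum of some of the $\nu_a$. On it $J_j$ commutes with $H$, and hence with $\rho$: for $a<m/2$ the complex structure of $\nu_a$ is a real linear combination of elements of $H$, and for $a=m/2$ it is $J_j$ itself. Let $J$ be the $T^2$-invariant complex structure on $\nu$ which is $J_j$ on these summands and the previous structure on the others. If $\zeta_j\notin H$, let $J$ be the previous structure.

Pull $(\nu,J)\oplus\C$ back to $S(\nu)\times D^2$ and divide by $\sigma$. This gives a complex $S^1$-bundle $\xi$ over $A$. Adding to $TA$ the radial direction of $\nu$ and the direction of the $\sigma$-orbits, we get an equivariant isomorphism
\[
TA\oplus\R^2\cong TB\oplus\R\oplus\xi ,
\]
where $TB$ is pulled back to $A$. Isotropy groups act trivially on $TB$ and on the trivial summands. So $E_j(A)$ is the $(-1)$-eigenbundle of $\zeta_j$ in $\xi$, and it inherits an invariant complex structure.

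If $\zeta_j\notin H$, then $\zeta_j$ fixes no point of $\partial N$ and we are done. Otherwise $E_j(N)$ is the pull back of $E_j(M)|_F$, and over $\partial N$ the structure just constructed is the pull back of $J_j|_F$. The family $v\mapsto J_j(sv)$, $0\leq s\leq1$, connects it to the given structure $J_j$ over $\partial N$. Inserting this family in a collar proves iii.).
\end{proof}

The more obvious choice $\sigma=\kappa$ would make $N\cup A$ a linear sphere bundle. But then $\Z/d$ would act trivially on $Y$. For $d>1$ the critical orbits of index $2$ in Section \ref{s:gluing} would not be free, and Lemma \ref{l:undo} would not apply. This is the reason for using lens spaces.

\section{Fixed point free circle actions}\label{s:main}

\begin{thm}\label{t:main}
Let $M$ be a closed connected effective $S^1$-manifold of dimension at least $6$ which has no fixed points and satisfies $\C_2$. If $M_{max}$ is simply connected and not spin, then $M$ has an invariant psc metric.
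\end{thm}

\begin{proof}
Let $m$ be the largest order of an isotropy group, and let $\ell$ be the number of components of $M^{\Z/m}$. We use induction on $(m,\ell)$ in the lexicographic order.

If $m=1$, then $\pi:M\to X=M/S^1$ is a principal bundle over a closed simply connected manifold of dimension at least $5$. This manifold is not spin, as $TM\cong\pi^*TX\oplus\R$. It has a psc metric by the Gromov--Lawson theorem. By \eqref{e:oneill}, a connection metric with short fibres is an invariant psc metric on $M$.

If $m\geq2$, take $F$, $N$ and $A\to Y$ from Proposition \ref{p:cut}, and put $M'=(M\setminus\inte N)\cup A$. By i.) and iii.), this manifold has no fixed points, has a smaller pair $(m,\ell)$ and satisfies $\C_2$. Both $A\setminus Y$ and $N\setminus F$ are equivariantly diffeomorphic to $\partial N\times(0,1]$. Hence $M'$ is connected and effective, and
\[
M'_{max}\setminus Y\cong M_{max}.
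\]
Thus $M'_{max}$ is not spin. It is simply connected, because $Y$ has codimension $2$ and so every loop can be moved off $Y$. By induction $M'$ has an invariant psc metric, and by ii.) so does $N\cup A$. Theorem A, applied to $N_1=M\setminus\inte N$ and $N_2=N$, gives an invariant psc metric on $M$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The manifold $M$ is connected because $M_{max}$ is dense, and $\dim M\geq6$ because the orbits are circles. Dividing $S^1$ by the finite kernel of the action preserves all hypotheses and makes the action effective. It then satisfies $\C_2$, and Theorem \ref{t:main} applies.
\end{proof}

\end{document}
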